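\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\nn}{\nonumber}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ket}{\rangle}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Five vertex models, TASEP and the completeness\\ of Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Motegi and Sakai identified the wavefunctions of a family of five vertex
models with Grothendieck polynomials and proved a Cauchy identity for them.
Assuming that the Bethe ansatz is complete, they inverted this identity into
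an orthogonality relation. We remove the assumption. For $N$ particles on $M$
sites, the Grothendieck polynomials at the Bethe roots form an eigenbasis for
every nonzero complex $\beta$ with $|\beta|\le e^{\epsilon/1000}$, where
$\epsilon=(MN(M-N))^{-1/2}$. In particular, the Bethe ansatz for the periodic
totally asymmetric simple exclusion process (TASEP) is complete, and its
Markov matrix is diagonalizable, for all $M$ and $N$. Previously this was
known only for generic fugacity. The range is optimal up to the constant in the
exponent: for $3\le N\le M-3$, the Hamiltonian has a Jordan block at some real
$\beta$ with $1<-\beta<e^{16\epsilon}$.
\end{abstract}

\section{Introduction}

Grothendieck polynomials \cite{LS} are the $K$-theoretic counterparts of Schur
polynomials. For a partition $\lambda=(\lambda_1,\dots,\lambda_N)$ and variables
$\bs{z}=\{z_1,\dots,z_N\}$, they and their duals are given by \cite{IN,MS}
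\begin{align}
G_\lambda(\bs{z};\beta)&=
\frac{\det_N\big(z_j^{\lambda_k+N-k}(1+\beta z_j)^{k-1}\big)}
{\prod_{j<k}(z_j-z_k)}, \label{GR}\\
\overline{G}_\lambda(\bs{z};\beta)&=
\frac{\det_N\big(z_j^{\lambda_k+N-k}(1+\beta z_j^{-1})^{1-k}\big)}
{\prod_{j<k}(z_j-z_k)}. \label{dualGR}
\end{align}
Motegi and Sakai \cite{MS} showed that these are the wavefunctions of a
one-parameter family of five vertex models on $M$ sites. From this they
obtained the Cauchy identity
\begin{align}
\sum_{\lambda\subseteq(M-N)^N}G_\lambda(\bs{z};\beta)\overline{G}_\lambda(\bs{y};\beta)
=\frac{\det_N\left[\dfrac{(z_jy_k)^M-\{(1+\beta z_j)/(1+\beta y_k^{-1})\}^{N-1}}
{z_jy_k-1}\right]}{\prod_{j<k}(z_j-z_k)(y_j-y_k)}. \label{cauchy}
\end{align}
The wavefunctions become eigenvectors when the Bethe ansatz equations
\begin{align}
(1+\beta z_k)^N=(-1)^{N-1}z_k^M\prod_{j=1}^N(1+\beta z_j)
\qquad(1\le k\le N) \label{BAE}
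\end{align}
hold. At $\beta=-1$ they are eigenvectors of the totally asymmetric simple
exclusion process (TASEP) on a ring.

To invert \eqref{cauchy} one needs these eigenvectors to form a basis. This
property is called the completeness of the Bethe ansatz. It is assumed in
\cite{MS}, both for the orthogonality relation (Theorem 5.6 there) and for the
Green function of the TASEP (Proposition 6.1 there). It is also the standard
hypothesis in the spectral theory of the exclusion process; see
\cite{GM,Pr1,Pr2}.

The existing results concern formal or generic parameters. Gorbounov and Korff
\cite{GK} solved the Bethe ansatz equations in formal power series. Brattain,
Do and Saenz \cite{BDS} treated the partially asymmetric process with generic
hopping rate, and Iwao \cite{Iw} recently gave another count of its Bethe
roots. The closest result is that of Iwao and Motegi \cite{IM}, who built on
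the Riemann surface of Prolhac \cite{Pr2}. They proved that \eqref{BAE} has
$\binom MN$ physical solutions counted with multiplicity, and deduced
completeness for generic $\beta$. Such a count does not exclude multiple
solutions at a prescribed value such as $\beta=-1$. The rigorous formulae for
the periodic TASEP in \cite{BL,MR} avoid the question by using contour integrals.

In this paper we prove completeness for all $1\le N<M$ and all complex $\beta$ with
\begin{align}
0<|\beta|\le e^{\epsilon/1000},\qquad
\epsilon=\frac{1}{\sqrt{MN(M-N)}} \label{range}
\end{align}
(Theorem~\ref{main}). The whole range $0<|\beta|\le1$, from the Schur point to
the TASEP, is included. We obtain the unconditional orthogonality relation
\begin{align}
\sum_{\bs{z}}w(\bs{z})\overline{G}_\lambda(\bs{z}^{-1};\beta)G_\mu(\bs{z};\beta)
+\chi\binom MN^{-1}(-\beta)^{|\lambda|-|\mu|}=\delta_{\lambda\mu}
\label{orthogonal}
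\end{align}
for $\lambda,\mu\subseteq(M-N)^N$. The sum is over the unordered solutions of
\eqref{BAE} with distinct entries, none equal to $-1/\beta$. The weight $w$ is
that of \cite{MS}, recalled in \eqref{weight}. The number $\chi$ is $1$ if
$(-\beta)^M=1$ and $0$ otherwise.

Some restriction on $\beta$ is necessary. Let $R_{M,N}$ be the radius of the
largest punctured disc about $\beta=0$ on which the Bethe ansatz is complete.
By constructing a Jordan block (Theorem~\ref{jordan}), we find
\begin{align}
\frac{\epsilon}{1000}\le\log R_{M,N}\le16\,\epsilon
\qquad(3\le N\le M-3). \label{radius}
\end{align}
Thus the unit disc is the largest disc that works for all system sizes. At
fixed density, completeness first fails at a distance of order $M^{-3/2}$ from it.

The new ingredient is an inequality. The norm of a Bethe vector contains one
factor whose nonvanishing is in doubt, and we show that its real part is
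positive for $|\beta|\le1$. We first compare an arbitrary solution with the
branch that contains the stationary state. We then treat that branch by an
integral representation.

In section 2 we reduce the Bethe ansatz equations to one polynomial equation,
and in section 3 we evaluate \eqref{cauchy} on their solutions. These two
sections mostly rederive known facts in the form we need. Section 4 proves the
inequality, and section 5 deduces completeness and \eqref{orthogonal}. Section 6
gives the consequences for the TASEP and constructs the Jordan block. Section 7
contains concluding remarks.

\section{Five vertex models and Bethe roots}

Fix $1\le N<M$ and $\beta\ne0$. Throughout the paper we write
\begin{align}
\alpha=-\frac1\beta,\quad K=M-N,\quad \rho=\frac NM,\quad \rb=\frac KM,\quad
\nu=\frac{NK}{M}\ge\frac12 .
\end{align}
Note that $M\epsilon=\nu^{-1/2}$. A configuration $1\le x_1<\dots<x_N\le M$ is
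identified with the partition $\lambda\subseteq K^N$ given by
$\lambda_j=x_{N-j+1}-N+j-1$. The Hamiltonian of the five vertex model \cite{MS} is
\begin{align}
\mathcal{H}|\lambda\ket=\sum_{\mu}\big(\alpha|\mu\ket-|\lambda\ket\big),
\label{hamiltonian}
\end{align}
where $\mu$ runs over the configurations obtained from $\lambda$ by moving one
particle one step to the right on the ring, onto an empty site. For $\alpha=1$
this is the Markov matrix of the TASEP. Up to normalization, the state vectors
of \cite{MS} are
\begin{align}
|\psi(\bs{z})\ket=\sum_{\lambda\subseteq K^N}G_\lambda(\bs{z};\beta)|\lambda\ket .
\end{align}

\begin{definition}
A \emph{regular Bethe set} is an unordered solution of \eqref{BAE} whose entries
are distinct and different from $\alpha$. If $\alpha^M=1$, we call
$\bs{z}^\circ=\{\alpha,\dots,\alpha\}$ the \emph{stationary Bethe set}. A
\emph{Bethe set} is one of either kind. The Bethe ansatz is \emph{complete} if the
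vectors $|\psi(\bs{z})\ket$ of the Bethe sets form a basis of the $N$-particle space.
\end{definition}

The entries of a regular Bethe set are nonzero by \eqref{BAE}. The following
standard facts are verified in Appendix A.

\begin{lemma}\label{eigen}
One has $G_\emptyset=1$ and $G_\lambda(\bs{z}^\circ;\beta)=\alpha^{|\lambda|}$.
For every Bethe set, $|\psi(\bs{z})\ket$ is an eigenvector of $\mathcal{H}$ with
eigenvalue $E(\bs{z})=-N+\alpha\sum_jz_j^{-1}$.
\end{lemma}

Following \cite{GS,DL}, we reduce \eqref{BAE} to the single equation
\begin{align}
p(\xi):=\xi^N(1-\xi)^K=B. \label{poly}
\end{align}
Let $\xi_1,\dots,\xi_M$ be its roots, listed with multiplicity. They are simple
unless $B=0$ or $B=B_c:=\rho^N\rb^K$. For $B\neq 0$, the number $\rho$ is a root
only when $B=B_c$, and it is then the only multiple root. For an $N$-element
subset $I\subset\{1,\dots,M\}$, define
\begin{align}
a_I(B)=\prod_{i\in I}(1-\xi_i)\prod_{i\notin I}\xi_i,\qquad
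g_I(B)=\frac1N\sum_{i\in I}\frac{\xi_i}{\xi_i-\rho},
\end{align}
where $g_I$ is used only for $B\ne B_c$.

\begin{lemma}\label{reduction}
The regular Bethe sets are exactly the sets
$\{\alpha/(1-\xi_i)\}_{i\in I}$ for which $B\ne0$, the $\xi_i$ $(i\in I)$ are
distinct, and $a_I(B)=\alpha^M$. For $B\ne0$ one has
\begin{align}
a_I^N=\prod_{i\in I}(1-\xi_i)^M. \label{apower}
\end{align}
For $B\ne0,B_c$, the functions $a_I$ and $g_I$ are locally holomorphic, and
\begin{align}
B\frac{\dd}{\dd B}\log a_I=g_I. \label{derivative}
\end{align}
\end{lemma}

\begin{proof}
If $z=\alpha/(1-\xi)$, then $1+\beta z=-\xi/(1-\xi)$. Hence \eqref{BAE} says that
the $N$ chosen values of $\xi$ solve \eqref{poly} with
$B=(-1)^{N-1}\alpha^M\prod_{i\in I}\xi_i/(1-\xi_i)$. The product of all $M$ roots
is $(-1)^{N-1}B$, so this condition is $a_I=\alpha^M$. The same product gives
\[
\prod_{i\notin I}\xi_i^N=B^N\prod_{i\in I}\xi_i^{-N}=\prod_{i\in I}(1-\xi_i)^K,
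\]
which is \eqref{apower}. Differentiating \eqref{poly}, we get
\begin{align}
B\frac{\dd\xi_i}{\dd B}=-\frac{\xi_i(1-\xi_i)}{M(\xi_i-\rho)}. \label{dxi}
\end{align}
Together with \eqref{apower}, this gives \eqref{derivative}.
\end{proof}

\section{Scalar products of on-shell states}

The polynomial $\overline{G}_\lambda(\bs{z}^{-1};\beta)$ is singular at
$\bs{z}^\circ$, so we renormalize it. Let $\lambda^\vee_k=K-\lambda_{N+1-k}$.
Reversing the order of the columns in \eqref{dualGR} gives
\begin{align}
\overline{G}_\lambda(\bs{z}^{-1};\beta)
=G_{\lambda^\vee}(\bs{z};\beta)\prod_{j=1}^Nz_j^{-K}(1+\beta z_j)^{1-N}.
\label{duality}
\end{align}
The Cauchy identity \eqref{cauchy}, which is Theorem 5.3 of \cite{MS}, then reads
\begin{align}
S(\bs{z}|\bs{y}):=\sum_{\lambda\subseteq K^N}
G_\lambda(\bs{z};\beta)G_{\lambda^\vee}(\bs{y};\beta)
=\frac{\det_NQ}{\prod_{j<k}(z_j-z_k)(y_k-y_j)}, \label{scalar}
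\end{align}
where $Q$ has the polynomial entries
\begin{align}
Q_{jk}=\frac{z_j^M(1+\beta y_k)^{N-1}-y_k^M(1+\beta z_j)^{N-1}}{z_j-y_k}.
\end{align}
The on-shell values of $S$ are known \cite{Bo,MS,Pr2}. We include a short proof.

\begin{proposition}\label{onshell}
If $\bs{z}$ and $\bs{y}$ are different regular Bethe sets, then
$S(\bs{z}|\bs{y})=0$. If the regular Bethe set $\bs{z}$ corresponds to $(B,I)$
with $B\ne B_c$, then all $M+K\beta z_j$ are nonzero, and
\begin{align}
S(\bs{z}|\bs{z})&=g_I\prod_{j\ne k}\frac1{z_j-z_k}
\prod_{j=1}^N\frac{(1+\beta z_j)^{N-2}(M+K\beta z_j)}{z_j}, \label{norm}\\
g_I&=1+\sum_{j=1}^N\frac{\beta z_j}{M+K\beta z_j}. \label{gaudin}
\end{align}
\end{proposition}

\begin{proof}
Put $X_j=1+\beta z_j$ and $Y_k=1+\beta y_k$. By \eqref{BAE}, we have
$z_j^M=cX_j^N$ and $y_k^M=c'Y_k^N$, where $c=(-1)^{N-1}/\prod_jX_j$ and
$c'=(-1)^{N-1}/\prod_kY_k$. Hence
\begin{align}
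Q_{jk}=\beta X_j^{N-1}Y_k^{N-1}\left(c+(c-c')\frac{Y_k}{X_j-Y_k}\right)
\qquad(z_j\ne y_k). \label{entries}
\end{align}

Suppose $c\ne c'$. Then $\bs{z}$ and $\bs{y}$ are disjoint. Write
\[
\prod_{j=1}^N\frac{u-X_j}{u-Y_j}=1+\sum_{k=1}^N\frac{r_k}{u-Y_k},\qquad r_k\ne0 .
\]
Setting $u=X_j$ gives $\sum_kr_k/(X_j-Y_k)=-1$, and setting $u=0$ gives
$\sum_kr_k/Y_k=1-c'/c$. Therefore $Q$ annihilates the vector $(r_kY_k^{-N})_k$.

Suppose $c=c'$ and $\bs{z}\ne\bs{y}$. Since $\prod_jX_j=\prod_kY_k$, at least two
elements of $\bs{z}$ lie outside $\bs{y}$. By \eqref{entries}, the corresponding
rows of $Q$ are proportional.

Finally, for $\bs{y}=\bs{z}$, l'H\^opital's rule on the diagonal gives
\[
Q_{jk}=cX_j^{N-1}X_k^{N-1}\left(\beta+\delta_{jk}\frac{M+K\beta z_j}{z_j}\right).
\]
This is a rank one perturbation of a diagonal matrix, and $c^N=\prod_jX_j^{-N}$.
Its determinant gives \eqref{norm} with the factor \eqref{gaudin}. This factor
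equals $g_I$, because $z=\alpha/(1-\xi)$ implies
$M+K\beta z=M(\rho-\xi)/(1-\xi)$ and $\beta z/(M+K\beta z)=1/(M\xi-N)$.
\end{proof}

\section{Nonvanishing of the norms}

By \eqref{norm}, we must exclude $B=B_c$ and $g_I=0$. The next theorem shows
that both force $|a_I|$ to be smaller than $1$ by a definite amount.

\begin{theorem}\label{key}
Let $B\ne0$, let $I$ be any $N$-element subset, and put
$\eta=1/(256\pi\sqrt\nu)$.
\begin{enumerate}
\item If $B=B_c$, then $|a_I|\le e^{-\eta}$.
\item If $B\ne B_c$ and $\Re g_I\le0$, then $|a_I|<1$.
\item If $B\ne B_c$ and $g_I=0$, then $|a_I|\le e^{-\eta}$.
\end{enumerate}
\end{theorem}

The proof has three steps. We find one subset $I_0$ which maximizes $|a_I|$ and
at the same time minimizes $\Re g_I$. We then write $\log a_{I_0}$ and $g_{I_0}$
as integrals of the same kernel against two different weights. Finally we
compare these integrals, using that the real part of the kernel changes sign at
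most once.

We begin with a curve on which $p$ is real. For $-\pi<\phi<\pi$, let
\begin{align}
\gamma(\phi)=\frac{\sin\rho\phi}{\sin\phi}e^{\ii\rb\phi},
\qquad\text{so that}\qquad
1-\gamma(\phi)=\frac{\sin\rb\phi}{\sin\phi}e^{-\ii\rho\phi}, \label{curve}
\end{align}
with $\gamma(0)=\rho$. Concavity of the sine gives $|\gamma|\ge\rho$ and
$|1-\gamma|\ge\rb$. By the product formula for the sine,
$p(\gamma(\phi))=B_ce^{s(\phi)}$, where
\begin{align}
s(\phi)=M\sum_{k\ge1}\frac{\zeta(2k)}{k\pi^{2k}}
\big(1-\rho^{2k+1}-\rb^{2k+1}\big)\phi^{2k}. \label{series}
\end{align}
The function $s$ increases from $0$ to $\infty$ on $[0,\pi)$. Let
$\varphi:[0,\infty)\to[0,\pi)$ be its inverse.

\begin{lemma}\label{inverse}
The function $s\varphi'(s)/\varphi(s)$ is decreasing. Moreover,
$\varphi(s)\le\sqrt{2s/\nu}$ for all $s\geq 0$, and $\varphi(s)\ge\sqrt{s/\nu}$
for $0\le s\le1$.
\end{lemma}

\begin{proof}
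The coefficients in \eqref{series} are positive. Hence $\log s$ is convex in
$\log\phi$, which is the first assertion. The first term of \eqref{series} is
$\nu\phi^2/2$, which gives the upper bound.

Next, $1-\rho^n-\rb^n\le n\rho\rb$. Indeed, place $n$ independent
Bernoulli($\rho$) variables on a cycle; if they are not all equal, some $1$ is
followed by a $0$. Also $(2k+1)\zeta(2k)/k\le\pi^2/2$. Hence
$s(\phi)\le\frac12\nu\phi^2/(1-\phi^2/\pi^2)$, that is,
$\varphi(s)^{-2}\le\pi^{-2}+\nu/(2s)$. For $s\le1$ the right side is at most
$\nu/s$, because $\nu\ge1/2$.
\end{proof}

Let $\Omega=\mathbb{C}\setminus[B_c,\infty)$. For $B\in\Omega$, define
\[
(m,m')=\begin{cases}
(\rho,\rb)&\text{if }|B|\le B_c,\\
(|\gamma(\phi)|,|1-\gamma(\phi)|)&\text{if }|B|=B_ce^{s(\phi)}.
\end{cases}
\]
These numbers depend continuously on $B$, and satisfy $m\ge\rho$, $m'\ge\rb$.
Call a root $\xi$ of \eqref{poly} \emph{inner} if $|\xi|<m$ and $|1-\xi|>m'$.
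Call it \emph{outer} if $|\xi|>m$ and $|1-\xi|<m'$. For $|B|<B_c$ this is the
splitting into right and left roots used in \cite{BL}.

\begin{lemma}\label{extremal}
For $B\in\Omega$, there are $N$ inner roots and $K$ outer roots. Let $I_0$ index
the inner roots. If $B\ne0$, then for every $I$,
\begin{align}
|a_I|\le|a_{I_0}|,\qquad \Re g_I\ge\Re g_{I_0}.
\end{align}
\end{lemma}

\begin{proof}
If $|B|\ge B_c$, every root satisfies $|\xi|^N|1-\xi|^K=m^Nm'^K$. A root that is
neither inner nor outer has $|\xi|=m$ and $|1-\xi|=m'$. It then equals
$\gamma(\pm\phi)$, which contradicts $B\in\Omega$. If $|B|<B_c$, a root with
$|\xi|<\rho$ is inner by the triangle inequality. A root with $|\xi|\ge\rho$ has
$|1-\xi|<\rb$ by \eqref{poly}, so it is outer. By continuity, the number of inner
roots is constant on the connected set $\Omega$, and it is $N$ at $B=0$.

The first inequality now follows from \eqref{apower}. For the second, put
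\[
A(\xi)=|\xi|^2-\rho^2,\qquad A'(\xi)=|1-\xi|^2-\rb^2 .
\]
Then $|\xi-\rho|^2=\rb A+\rho A'$, which is positive at every root, and
\begin{align}
2\Re\frac{\xi}{\xi-\rho}-1=\frac{A}{\rb A+\rho A'}. \label{realpart}
\end{align}
Let $\xi$ be inner and $\omega$ outer. We claim that \eqref{realpart} is smaller
at $\xi$ than at $\omega$. Since $m\ge\rho$ and $m'\ge\rb$, we have $A(\omega)>0$
and $A'(\xi)>0$. This settles the case $A(\xi)\le0$. Otherwise
$0<A(\xi)<A(\omega)$ and $A'(\omega)<A'(\xi)$. Hence
$A'(\omega)/A(\omega)<A'(\xi)/A(\xi)$, and the claim follows again. Thus
exchanging inner roots for outer ones increases $\Re g_I$.
\end{proof}

Symmetric polynomials in the inner roots, or in the outer roots, are holomorphic
on $\Omega$. The function $a_{I_0}$ does not vanish on this simply connected
domain, and $a_{I_0}(0)=1$. Let $F=\log a_{I_0}$, with $F(0)=0$.

The Taylor series of $F$ is the binomial series of Derrida and Lebowitz \cite{DL}.
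The next lemma rests on the known fact that $\binom{kM}{kN}$ is a moment
sequence; see \cite{LP}.

\begin{lemma}\label{integral}
For $B\in\Omega$ and $b=B/B_c$,
\begin{align}
F(B)&=\frac1\pi\int_0^\pi\log\big(1-be^{-s(\phi)}\big)\dd\phi
=\frac1\pi\int_0^\infty\frac{b}{b-e^s}\,\varphi(s)\,\dd s, \label{Fint}\\
g_{I_0}(B)&=\frac1\pi\int_0^\infty\frac{b}{b-e^s}\,\varphi'(s)\,\dd s. \label{gint}
\end{align}
In particular $F'(0)\ne0$, and $g_{I_0}(B)\ne0$ for $B\in\Omega\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $|B|<B_c$. On the circle $|\xi|=\rho$ we have $|p(\xi)|\ge B_c$. By
\eqref{apower}, the argument principle and an integration by parts,
\begin{align}
\rho F(B)&=\frac1{2\pi\ii}\oint_{|\xi|=\rho}\log(1-\xi)\,
\dd\log\Big(1-\frac B{p(\xi)}\Big) \nn\\
&=-\sum_{k\ge1}\frac{B^k}{k}\,\frac1{2\pi\ii}\oint_{|\xi|=\rho}
\frac{\dd\xi}{(1-\xi)p(\xi)^k}. \nn
\end{align}
The last integrand has poles only at $0$ and $1$, and is $O(|\xi|^{-2})$ at
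infinity. The curve $\gamma$ runs from infinity to infinity and crosses the real
axis only at $\rho$, in the upward direction. We may therefore replace the circle
by $\gamma$. There $\dd\xi/(1-\xi)=-\dd\log|1-\gamma|+\ii\rho\,\dd\phi$, and the
first term contributes nothing because $|1-\gamma|$ and $s$ are even. Hence
\[
\frac1{2\pi\ii}\oint_{|\xi|=\rho}\frac{\dd\xi}{(1-\xi)p(\xi)^k}
=\frac{\rho}{\pi B_c^k}\int_0^\pi e^{-ks(\phi)}\dd\phi .
\]
Summing over $k$ gives the first equality in \eqref{Fint}, which extends to
$\Omega$ by analyticity. Substitute $\phi=\varphi(s)$. An integration by parts
gives the second equality, and differentiation together with \eqref{derivative}
gives \eqref{gint}.

The first form of \eqref{Fint} shows that $F'(0)<0$. If $b$ is not real, the
imaginary part of $b/(b-e^s)$ has a fixed sign. If $b<1$ is real and nonzero, the
same holds for its real part. Hence $g_{I_0}\ne0$.
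\end{proof}

The next step is a quantitative sign change argument. Related positivity
properties of such integrals appear in the theory of universally starlike
functions \cite{RSS}.

\begin{proposition}\label{sign}
Let $B\in\Omega\setminus\{0\}$ and $\Re g_{I_0}(B)\le0$. Then $\Re F(B)<0$. If in
addition $|b|^2\ge1/2$, then $\Re F(B)\le-\eta$.
\end{proposition}

\begin{proof}
With $\tau=\Re(1/b)$, put
\[
q(s)=\Re\frac{b}{b-e^s}=\frac{|b|^2(1-\tau e^s)}{|b-e^s|^2}.
\]
If $\tau\le0$, then $q>0$, and \eqref{gint} contradicts the hypothesis. So
$\tau>0$. Let $s_0=\max(0,-\log\tau)$. Then $q>0$ on $(0,s_0)$ and $q<0$ on
$(s_0,\infty)$. We claim that
\begin{align}
-\Re F(B)\ge\frac1\pi\int_0^\infty|q(s)|\,\Big|1-\frac{s_0}s\Big|\,\varphi(s)\,\dd s.
\label{lower}
\end{align}
For $s_0=0$ this is \eqref{Fint}. For $s_0>0$, let $\kappa=\varphi'/\varphi>0$.
By the hypothesis and Lemma~\ref{integral},
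\[
-\Re F\ge-\Re F+\frac{\Re g_{I_0}}{\kappa(s_0)}
=\frac1\pi\int_0^\infty q(s)\Big(\frac{\kappa(s)}{\kappa(s_0)}-1\Big)\varphi(s)\,\dd s .
\]
By Lemma~\ref{inverse}, the ratio $\kappa(s)/\kappa(s_0)$ is at least $s_0/s$ for
$s<s_0$, and at most $s_0/s$ for $s>s_0$. This proves \eqref{lower}, and hence
$\Re F<0$.

Now let $|b|^2\ge1/2$ and $0<s\le1$. Since $\Re b>0$, we have
$|b-e^s|^2\le|b|^2+e^2\le16|b|^2$. Also
\[
|1-\tau e^s|\ge|1-e^{s-s_0}|\ge1-e^{-|s-s_0|},\qquad
\Big|1-\frac{s_0}s\Big|\varphi(s)\ge\frac{|s-s_0|}{\sqrt\nu},
\]
the latter by Lemma~\ref{inverse}. The function $|u|(1-e^{-|u|})$ increases with
$|u|$, and it is at least $\frac34u^2$ for $|u|\le\frac12$. Therefore
\[
-\Re F\ge\frac1{16\pi\sqrt\nu}\int_0^1|s-s_0|\big(1-e^{-|s-s_0|}\big)\dd s
\ge\frac1{16\pi\sqrt\nu}\int_{-1/2}^{1/2}\frac34u^2\,\dd u=\eta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
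For $0<B<B_c$, formula \eqref{gint} gives $g_{I_0}<0$. By Lemma~\ref{extremal} and
Proposition~\ref{sign}, all $|a_I|$ are at most $e^{-\eta}$ when
$B_c/\sqrt2\le B<B_c$. Letting $B\to B_c$ proves part 1.

For parts 2 and 3, let $B\ne B_c$ and $\Re g_I\le0$. We distinguish three cases.

\emph{Case 1: $B\in\Omega$ and $|b|^2\ge1/2$.} By Lemma~\ref{extremal},
$\Re g_{I_0}\le0$. Proposition~\ref{sign} then gives
$|a_I|\le|a_{I_0}|\le e^{-\eta}$.

\emph{Case 2: $B>B_c$.} The function $g_I$ is holomorphic near $B$, so it is
constant or open there. In either case $B$ is a limit of nonreal points at which
$\Re g_I\le0$. Case 1 and continuity give $|a_I|\le e^{-\eta}$.

\emph{Case 3: $|b|^2<1/2$.} As in Case 1, $|a_I|\le|a_{I_0}|<1$. This completes
the proof of part 2. Suppose now that $g_I=0$. By Lemma~\ref{integral},
$I\ne I_0$, so $I$ contains an outer root $\xi$. Write
$|1-\xi|=\rb e^{-\rho\delta}$ with $\delta>0$. Since $m'=\rb$, formula
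\eqref{apower} gives
\[
|a_I|\le e^{-\delta}|a_{I_0}|<e^{-\delta}.
\]
By the triangle inequality, $|\xi|\ge\rho(1+u)$ with
$u=(\rb/\rho)(1-e^{-\rho\delta})$. Here
$\rb(\delta-\rho\delta^2/2)\le u\le\rb\delta$. Using $N\rb=K\rho=\nu$, we obtain
\[
\log|b|\ge N\log(1+u)-K\rho\delta\ge Nu-\frac{Nu^2}{2}-\nu\delta
\ge-\frac{\nu\delta^2}{2}.
\]
Thus $\delta^2>(\log2)/\nu>\eta^2$, which proves part 3.
\end{proof}

\section{Grothendieck polynomials and orthogonality}

We now prove the main theorem. For a regular Bethe set, the weight of \cite{MS} is
\begin{align}
w(\bs{z})=\Bigg(1+\sum_{j=1}^N\frac{\beta z_j}{M+K\beta z_j}\Bigg)^{-1}
\prod_{j\ne k}(z_j-z_k)\prod_{j=1}^N\frac{z_j^{1-N}(1+\beta z_j)}{M+K\beta z_j}.
\label{weight}
\end{align}

\begin{theorem}\label{main}
Let $1\le N<M$ and $0<|\beta|\le e^{\epsilon/1000}$.
\begin{enumerate}
\item There are exactly $\binom MN$ Bethe sets.
\item For two Bethe sets, $S(\bs{z}|\bs{y})\ne0$ if and only if $\bs{z}=\bs{y}$.
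For a regular Bethe set, $w(\bs{z})$ is finite and nonzero. If $|\beta|\le1$, the
factor \eqref{gaudin} has positive real part.
\item The Bethe ansatz is complete. For all $\lambda,\mu\subseteq K^N$,
\begin{align}
\sum_{\text{Bethe sets }\bs{z}}
\frac{G_\mu(\bs{z};\beta)\,G_{\lambda^\vee}(\bs{z};\beta)}{S(\bs{z}|\bs{z})}
=\delta_{\lambda\mu}. \label{resolution}
\end{align}
Equivalently, the orthogonality relation \eqref{orthogonal} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $256\pi<1000$, we have
$|\alpha|^M\ge\exp(-1/(1000\sqrt\nu))>e^{-\eta}$. Theorem~\ref{key} therefore gives
\begin{align}
B\ne0,\quad a_I(B)=\alpha^M\qquad\Longrightarrow\qquad B\ne B_c,\quad g_I(B)\ne0.
\label{simple}
\end{align}
If $|\beta|\le1$, it also gives $\Re g_I(B)>0$.

\emph{Part 1.} We count the solutions by a degree argument, a variant of the
count with multiplicity in \cite{IM}. Consider
\[
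\mathcal{R}(B)=\prod_{|I|=N}\big(a_I(B)-\alpha^M\big).
\]
This is a symmetric polynomial in $\xi_1,\dots,\xi_M$, and hence a polynomial in
$B$. As $B\to\infty$ we have $|\xi_i|\sim|B|^{1/M}$, so $|a_I|\sim|B|$. Thus
$\mathcal{R}$ has degree $\binom MN$.

By \eqref{simple}, $\mathcal{R}(B_c)\ne0$. At a point $B\ne0,B_c$, every
vanishing factor has a simple zero, by \eqref{derivative} and \eqref{simple}. By
Lemma~\ref{reduction}, the number of nonzero roots of $\mathcal{R}$, counted with
multiplicity, is then the number of regular Bethe sets.

As $B\to0$, the outer roots tend to $1$, so $a_I\to0$ for $I\ne I_0$. The
remaining factor is $e^{F(B)}-\alpha^M$, with $F(0)=0$ and $F'(0)\ne0$. Hence
$\mathcal{R}$ has a simple zero at $0$ if $\alpha^M=1$, and no zero there
otherwise. This zero accounts for the stationary Bethe set.

\emph{Part 2.} For regular Bethe sets, combine Proposition~\ref{onshell} with
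\eqref{simple}. For the stationary set, Lemma~\ref{eigen} gives
$S(\bs{z}^\circ|\bs{z}^\circ)=\binom MN\alpha^{NK}\ne0$.

It remains to pair $\bs{z}^\circ$ with a regular set $\bs{z}$. Replace $\alpha$ by
a nearby $\alpha'\ne\alpha$. By \eqref{simple}, the equation $a_I(B)=\alpha'^M$
deforms $\bs{z}$ into a nearby regular Bethe set. Since $F'(0)\ne0$, the equation
$e^{F(B)}=\alpha'^M$ has a small nonzero solution. It gives a regular Bethe set
which tends to $\bs{z}^\circ$ as $\alpha'\to\alpha$. The two deformed sets are
different, so their scalar product vanishes by Proposition~\ref{onshell}. In the
limit, $S(\bs{z}|\bs{z}^\circ)=S(\bs{z}^\circ|\bs{z})=0$.

\emph{Part 3.} Define matrices $U$ and $V$ by
$U_{\lambda,\bs{z}}=G_\lambda(\bs{z};\beta)$ and
$V_{\bs{z},\lambda}=G_{\lambda^\vee}(\bs{z};\beta)/S(\bs{z}|\bs{z})$. They are
square by part 1, and $VU=1$ by part 2. Hence $U$ is invertible and $UV=1$, which
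is \eqref{resolution}.

For a regular set, the product of the equations \eqref{BAE} gives
$\prod_jz_j^M=1$. By \eqref{duality} and \eqref{norm}, its term in
\eqref{resolution} equals
$w(\bs{z})\overline{G}_\lambda(\bs{z}^{-1};\beta)G_\mu(\bs{z};\beta)$. The
stationary term equals $\binom MN^{-1}\alpha^{|\mu|-|\lambda|}$. This gives
\eqref{orthogonal}.
\end{proof}

Multiplying \eqref{resolution} by
$G_\lambda(\bs{u};\beta)G_{\mu^\vee}(\bs{v};\beta)$ and summing over $\lambda$ and
$\mu$, we find that the Cauchy determinant is a reproducing kernel.

\begin{corollary}
For $\beta$ in the range \eqref{range} and arbitrary $\bs{u},\bs{v}\in\mathbb{C}^N$,
\begin{align}
S(\bs{u}|\bs{v})=\sum_{\text{Bethe sets }\bs{z}}
\frac{S(\bs{u}|\bs{z})\,S(\bs{z}|\bs{v})}{S(\bs{z}|\bs{z})}.
\end{align}
\end{corollary}

The theorem also gives a canonical labelling of the eigenstates. At $\beta=0$,
define the Bethe sets to be the $N$-element sets of roots of $z^M=(-1)^{N-1}$.

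\begin{corollary}
Each Bethe set at $\beta=0$ extends to a family of Bethe sets whose symmetric
polynomials are holomorphic on the disc $|\beta|<e^{\epsilon/1000}$. At every point
of this disc, the $\binom MN$ families are distinct and give all Bethe sets. In
particular, their Taylor series at $\beta=0$ converge at the TASEP point.
\end{corollary}

\begin{proof}
Every Bethe set deforms holomorphically with $\beta$, as an unordered set. For
$\beta\ne0$ this was shown in part 2 of the preceding proof. At $\beta=0$ it
follows from the implicit function theorem applied to \eqref{BAE}. The $\binom MN$
local deformations stay distinct, so they exhaust the Bethe sets by part 1. Hence
the Bethe sets form an unramified covering of the disc, and such a covering is
trivial.
\end{proof}

\section{Totally asymmetric simple exclusion process}

Setting $\beta=-1$ in Theorem~\ref{main} and using Lemma~\ref{eigen}, we obtain
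the spectral decomposition of the TASEP. In particular, the Green function
formula of \cite{MS} holds without any hypothesis.

\begin{corollary}
For all $1\le N<M$, the Markov matrix of the TASEP with $N$ particles on a ring
of $M$ sites is diagonalizable. The probability of passing from $\lambda$ to $\mu$
in time $t$ is
\begin{align}
\mathcal{G}_t(\mu|\lambda)=\binom MN^{-1}+\sum_{\bs{z}}w(\bs{z})\,
G_\mu(\bs{z};-1)\,\overline{G}_\lambda(\bs{z}^{-1};-1)\,e^{tE(\bs{z})},
\end{align}
where the sum is over the $\binom MN-1$ regular Bethe sets at $\beta=-1$.
\end{corollary}

For general $\alpha$, the matrix $\mathcal{H}$ generates the statistics of the
total current \cite{DL}. Theorem~\ref{main} shows that it is diagonalizable
whenever $|\alpha|\ge e^{-\epsilon/1000}$. We now show that this fails slightly
further from the stochastic point, even for real $\alpha$.

\begin{theorem}\label{jordan}
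Let $3\le N\le M-3$. There is a real $\alpha$ with $e^{-16\epsilon}<\alpha<1$ for
which $\mathcal{H}$ is not diagonalizable. At $\beta=-1/\alpha$, the Bethe ansatz
is incomplete and some regular Bethe set has norm zero.
\end{theorem}

We shall exchange a conjugate pair of inner roots for a conjugate pair of outer
roots, and maximize $a_I$ over real $B$. The following lemma provides the two pairs.

\begin{lemma}\label{pairs}
If $N,K\ge3$, the equation $p(\xi)=B_c$ has nonreal roots $\xi_+$ and $\xi_-$ with
\[
|\xi_\pm|=\rho e^{-\rb\delta_\pm},\qquad|1-\xi_\pm|=\rb e^{\rho\delta_\pm},
\qquad0<\pm\delta_\pm\le\sqrt{4\pi/\nu}.
\]
\end{lemma}

\begin{proof}
For real $\delta$, consider the lengths $\rho e^{-\rb\delta}$ and
$\rb e^{\rho\delta}$. By convexity, their sum exceeds $1$ for $\delta\ne0$. The
difference $\rb e^{\rho\delta}-\rho e^{-\rb\delta}$ increases strictly from
$-\infty$ to $\infty$. It therefore lies in $[-1,1]$ exactly on an interval
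$[d_-,d_+]$, with $d_-<0<d_+$.

On this interval there is a unique $\xi(\delta)$ in the closed upper half plane
with $|\xi|=\rho e^{-\rb\delta}$ and $|1-\xi|=\rb e^{\rho\delta}$. It is
continuous in $\delta$, and it is smooth and nonreal for $\delta\ne0,d_\pm$. Also
$\xi(0)=\rho$, $\xi(d_+)<0$ and $\xi(d_-)>1$. We have
$p(\xi(\delta))=B_ce^{\ii\theta(\delta)}$, where
\[
\theta=N\arg\xi+K\arg(1-\xi),\qquad
\theta(0)=0,\quad\theta(d_+)=N\pi,\quad\theta(d_-)=-K\pi .
\]
Since $N,K\ge3$, there are $\delta_+\in(0,d_+)$ and $\delta_-\in(d_-,0)$ with
$\theta(\delta_\pm)=\pm2\pi$. Put $\xi_\pm=\xi(\delta_\pm)$.

To bound $\delta_\pm$, let $L=\log((1-\xi)/\xi)$. Then
$\ii\theta'=M(\xi-\rho)L'$ and $\Re L'=1$. Moreover $|\xi-\rho|\ge\rho\rb|\delta|$.
This follows from $|\xi-\rho|\ge|1-\xi|-\rb$ if $\delta>0$, and from
$|\xi-\rho|\ge|\xi|-\rho$ if $\delta<0$. Hence $|\theta'|\ge\nu|\delta|$. In
particular $\theta'$ has a fixed sign on each side of $0$, and so
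$2\pi\ge\nu\delta_\pm^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jordan}]
Continue $\xi_\pm$ to roots $\xi_\pm(B)$ for $0<B\le B_c$. They are simple roots
of a real polynomial, so they stay nonreal. No root lies on $|\xi|=\rho$ for
$B<B_c$. Hence $\xi_+(B)$ is inner and $\xi_-(B)$ is outer for $0<B<B_c$.

Let $I$ be obtained from $I_0$ by replacing $\xi_+,\bar\xi_+$ with
$\xi_-,\bar\xi_-$. The roots indexed by $I$ are closed under conjugation. The real
ones among them are inner, so they satisfy $1-\xi>0$. The real roots outside $I$
are outer, so they satisfy $\xi>0$. Hence $a_I>0$, and \eqref{apower} gives
\begin{align}
\log a_I(B)=F(B)+\frac2\rho\log\frac{|1-\xi_-(B)|}{|1-\xi_+(B)|}<0
\qquad(0<B<B_c). \label{branch}
\end{align}

As $B\to0$, we have $\xi_-\to1$, so \eqref{branch} tends to $-\infty$. At $B=B_c$
its second term is smooth. By Lemmas~\ref{inverse} and \ref{integral},
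\[
\lim_{B\uparrow B_c}F(B)=-\frac1\pi\int_0^\infty\frac{\varphi(s)}{e^s-1}\dd s
\ge-\frac{\zeta(3/2)}{\sqrt{2\pi\nu}}.
\]
Together with Lemma~\ref{pairs}, this shows that \eqref{branch} has a finite limit
at $B_c$, which is at least
\[
-\Big(\frac{\zeta(3/2)}{\sqrt{2\pi}}+8\sqrt\pi\Big)\frac1{\sqrt\nu}
>-\frac{16}{\sqrt\nu}=-16M\epsilon .
\]
On the other hand, $s(\phi)=O(\phi^2)$ at $\phi=0$, so
\[
BF'(B)=-\frac1\pi\int_0^\pi\frac{b\,\dd\phi}{e^{s(\phi)}-b}\longrightarrow-\infty
\qquad(B\uparrow B_c).
\]
Thus $a_I$ decreases near $B_c$, and it attains its maximum at an interior point
$B_*\in(0,B_c)$. By \eqref{derivative}, $g_I(B_*)=0$.

Put $\alpha(B)=a_I(B)^{1/M}>0$. Then $e^{-16\epsilon}<\alpha(B_*)<1$ and
$\alpha'(B_*)=0$. By Lemma~\ref{reduction}, the numbers $\alpha(B)/(1-\xi_i(B))$
$(i\in I)$ form a regular Bethe set for the parameter $\alpha(B)$. Its norm
\eqref{norm} vanishes at $B_*$. Let $\psi(B)$ be its Bethe vector, which is
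nonzero because $G_\emptyset=1$. The eigenvalue is $E=-\sum_{i\in I}\xi_i$, and
\eqref{dxi} gives
\begin{align}
B\frac{\dd E}{\dd B}=\frac EM+\rho\rb\,g_I. \label{dE}
\end{align}
For $0<\alpha<1$, the matrix \eqref{hamiltonian} is strictly diagonally dominant
by columns, so $E\ne0$. Hence $E'(B_*)\ne0$ by \eqref{dE}. Differentiating
$\mathcal{H}\psi=E\psi$ at $B_*$, where $\alpha'=0$, we obtain
\[
(\mathcal{H}-E)\psi'=E'\psi\ne0,\qquad(\mathcal{H}-E)\psi=0 .
\]
So $\mathcal{H}$ has a Jordan block of size at least two.
\end{proof}

Theorems~\ref{main} and \ref{jordan} together prove \eqref{radius}.

\section{Conclusion}

We have shown that the Grothendieck wavefunctions of \cite{MS} form a basis, and
that their Cauchy identity can be inverted on the Bethe roots, throughout an
explicit disc containing the TASEP point. This settles the completeness of the
Bethe ansatz for the periodic TASEP for all system sizes.

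The constants in \eqref{radius} are not optimized, and we have not determined
whether $\epsilon^{-1}\log R_{M,N}$ converges at fixed density.
Theorem~\ref{jordan} does not cover $N=2$ and $N=M-2$. For $N=1$ and $N=M-1$, the
matrix $\mathcal{H}$ is circulant and so is diagonalizable for every $\alpha$.

Total asymmetry is essential for the result. Consider two particles on four sites,
hopping right and left with rates $r$ and $1-r$. On the two-dimensional sector of
momentum $\pi$, the Markov matrix is not scalar, and its characteristic equation is
$(E+1)(E+2)+2(2r-1)^2=0$. It therefore has a Jordan block when $(2r-1)^2=1/8$.

\section*{Appendix A}

We verify Lemma~\ref{eigen}. For $\lambda=\emptyset$, unitriangular column
operations turn the numerator of \eqref{GR} into the Vandermonde determinant. So
$G_\emptyset=1$.

As $\bs{z}\to\bs{z}^\circ$, the ratio \eqref{GR} tends to $(-1)^{N(N-1)/2}$ times
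the determinant of the first $N$ Taylor coefficients at $\alpha$ of the functions
$z^{\lambda_k+N-k}(1+\beta z)^{k-1}$. The $k$th function vanishes to order $k-1$,
so this determinant is triangular. Its diagonal entries are
$\alpha^{\lambda_k+N-k}\beta^{k-1}$, and therefore
$G_\lambda(\bs{z}^\circ;\beta)=\alpha^{|\lambda|}$.

For a vector with components $\Psi(x)$, the definition \eqref{hamiltonian} gives
\begin{align}
(\mathcal{H}\Psi)(x)=\sum_k\big(\alpha\Psi(x-e_k)-\Psi(x)\big). \tag{A.1}\label{action}
\end{align}
Here $e_k$ is the $k$th unit vector, positions are read on the ring, and the sum
is over the particles whose left neighbouring site is empty. A step changes
$|\lambda|$ by $1$ modulo $M$. So if $\alpha^M=1$ and $\Psi=\alpha^{|\lambda|}$,
every term vanishes. This is the stationary case.

For a regular Bethe set, $G_\lambda(\bs{z};\beta)$ is a fixed nonzero multiple of
\[
\Psi(x)=\det{}_N\big(z_j^{x_k-1}(1+\beta z_j)^{N-k}\big),
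\]
which is defined for all $x\in\mathbb{Z}^N$. By \eqref{BAE},
$\Psi(x_1,\dots,x_N)=\Psi(x_2,\dots,x_N,x_1+M)$, so $\Psi$ respects the ring
geometry. If $x_{k+1}=x_k+1$, then $\alpha\Psi(x-e_{k+1})-\Psi(x)$ is a determinant
with two proportional columns, since $\alpha-z=\alpha(1+\beta z)$. By periodicity,
the corresponding term also vanishes for a pair of particles at sites $M$ and $1$.
Hence the sum in \eqref{action} may be extended to all $k$, and it then equals
$(\alpha\sum_jz_j^{-1}-N)\Psi(x)$.

\end{document}
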